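\documentclass[prl,a4paper,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{On the distribution of stock market traded volume:\\
exact dynamical scenarios without separation of time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $q$-Gamma law of high-frequency traded volume is commonly explained by a Feller process whose parameter $\beta$ is Gamma distributed and varies infinitely slowly. We remove the assumption of slowness. For an ergodic $\beta$ independent of the noise, and finite mean volume, we determine all pairs of a Gamma law for $\beta$ and a $q$-Gamma law for the volume that occur exactly. The superstatistical relation between their parameters is an unattained boundary of this set. A second scenario, in which $\beta$ is redrawn at random times, gives the exact $q$-Gamma law at any updating rate, with a closed-form autocorrelation that can decay as any power of time. For a general superstatistics, Poisson redrawing can be made exact up to a critical rate, which is infinite precisely for generalised Gamma convolutions.
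\end{abstract}

\maketitle

Financial markets show statistical regularities that recur across stocks, countries and periods, and finding dynamics that produce them is a standing aim of statistical physics~\cite{books}. Traded volume has two such regularities, a power-law tail and a slowly decaying autocorrelation~\cite{gopi}.

Osorio, Borland and Tsallis~\cite{obt} found that the probability density function (PDF) of the normalised volume $v$ is well fitted over its whole range by the \textit{$q$-Gamma} form
\begin{equation}
P(v)=\frac{\lambda\,\Gamma[a+\delta]}{\Gamma[a]\,\Gamma[\delta]}\,
\frac{(\lambda v)^{\alpha}}{(1+\lambda v)^{a+\delta}},
\qquad a=\alpha+1,\qquad \delta=\frac{1}{q-1}-a,
\label{qgamma}
\end{equation}
with $a,\delta,\lambda>0$. Duarte Queir\'os~\cite{smdq} explained it through the Feller process
\begin{equation}
dv=-\gamma\left(v-\frac{a}{\beta}\right)dt+\sqrt{\frac{2\gamma v}{\beta}}\,dW_t .
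\label{sde}
\end{equation}
He let $\beta$ follow a Gamma law, with shape $\delta_0$ and scale $\lambda_0$, and averaged the equilibrium PDF at fixed $\beta$ over that law, as in \textit{superstatistics}~\cite{bc}. The outcome is eq.~(\ref{qgamma}) with $\delta=\delta_0$ and $\lambda=\lambda_0$.

This averaging assumes that $\beta$ is infinitely slower than $v$, and later developments~\cite{souza,cortines,aq} keep the assumption. In that setting, Anteneodo and Duarte Queir\'os~\cite{aq} noted that a fluctuating $\gamma$ can add power-law correlations. The PDF~(\ref{qgamma}) can be obtained exactly from a Pearson diffusion~\cite{pearson} or, with long memory, from superposed Ornstein--Uhlenbeck processes driven by jumps~\cite{bn}, but both give up eq.~(\ref{sde}). The closest results at finite speed concern trapped particles whose diffusivity or velocity is redrawn at Poisson times~\cite{gueneau,gms}. They compute the stationary state from a given law of the draws.

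In what follows we keep eq.~(\ref{sde}), with constant $\gamma$, and assume no separation of time scales. The main result, (B) below, is that a Gamma distributed $\beta$ can yield eq.~(\ref{qgamma}) exactly if and only if $\delta>\delta_0$ and the means match. Result (C) gives eq.~(\ref{qgamma}) exactly together with an explicit, adjustable memory. Result (A) prepares both, and (D) treats other superstatistics.

\medskip

We measure time in units of $\gamma^{-1}$ and write $\xi=1/\beta$. The symbol $G_p$ denotes a Gamma variable of shape $p$ and unit scale, independent of the other variables in the same expression. Thus eq.~(\ref{qgamma}) is the PDF of $G_a/(\lambda G_\delta)$. Gamma factors can be cancelled: the law of $G_pX$ determines that of $X\ge0$, because $\av{G_p^{iy}}=\Gamma[p+iy]/\Gamma[p]$ has no real zero.

By an \textit{environment} we mean a stationary process $\xi_t\ge0$, independent of $W$, with right-continuous and locally bounded paths, for which
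\begin{equation}
M_t=\int_{-\infty}^{t}e^{-(t-u)}\,\xi_u\,du
\label{M}
\end{equation}
is finite. Note that $\dot M=\xi-M$. An environment is \textit{frozen} if its paths are constant.

Fix a path of $\xi$. Equation~(\ref{sde}) then has pathwise unique non-negative solutions, which preserve the order of their initial values~\cite{ry}. Their law is known (see, e.g., ref.~\cite{masoliver}), and we recall a short derivation. For $s>0$ and $u\le t$ put
\[
m_u=\int_u^t e^{-(t-r)}\xi_r\,dr,\qquad
\psi_u=\frac{s\,e^{-(t-u)}}{1+s\,m_u}.
\]
Then $\dot\psi=\psi+\xi\psi^2$ and $\frac{d}{du}\ln(1+sm_u)=-\xi\psi$. By It\^o's formula, the drift of $Z_u=(1+sm_u)^{-a}e^{-\psi_uv_u}$ is
\[
Z\left[a\xi\psi-\dot\psi\,v-\psi\,(a\xi-v)+\xi\psi^2v\right]=0 .
\]
Since $Z$ is bounded it is a martingale, and so
\begin{equation}
\av{e^{-sv_t}\,\middle|\,\xi,v_u}=(1+s\,m_u)^{-a}\,e^{-\psi_uv_u}.
\label{laplace}
\end{equation}

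The solution started from $v_u=0$ increases as $u\to-\infty$, and its conditional mean $am_u$ tends to $aM_t$. It therefore converges to a solution defined at all times. This limit is a time-covariant functional of $\xi$ and of the increments of $W$, so it is stationary, and it is ergodic when $\xi$ is. By eq.~(\ref{laplace}), its conditional Laplace transform is $(1+sM_t)^{-a}$, and the law of any other solution tends to the stationary one.

Equation~(\ref{M}) averages $\xi$ against a probability density. Jensen's inequality and stationarity give
\begin{equation}
\av{M}=\av{\xi},\qquad \av{g(M)}\le\av{g(\xi)}\quad\text{for every convex }g\ge0 .
\label{jensen}
\end{equation}
For the bounded, strictly convex function $g(x)=(1+sx)^{-a}$, equality forces $\xi$ to be constant on $(-\infty,0)$, and hence at all times. We have shown the following.

\smallskip
\noindent\textbf{(A)} \textit{In every environment the stationary volume has the law of $G_aM$. This equals the superstatistical prediction, the law of $G_a/\beta$, only if the environment is frozen.}

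\medskip

Let us now keep the hypothesis of ref.~\cite{smdq} that $\beta$ has the law of $\lambda_0G_{\delta_0}$, and ask which $q$-Gamma laws an ergodic environment can produce. We take $\delta_0>1$, since otherwise the mean volume is infinite.

Suppose that the volume has some $q$-Gamma law. By eq.~(\ref{jensen}), $\av{M^{-p}}\le\av{\beta^p}<\infty$ for all $p>0$. Hence $\av{v^{-p}}$ is finite exactly for $p<a$, and the exponent $\alpha$ of the law must be the one in eq.~(\ref{sde}). Cancelling $G_a$ shows that $M$ has the law of $1/(\lambda G_\delta)$.

Equality of the means now gives $\lambda(\delta-1)=\lambda_0(\delta_0-1)$. For $1\le p<\delta_0$ we have $\av{M^p}\le\av{\xi^p}<\infty$, so $\delta\ge\delta_0$. If $\delta=\delta_0$, then $M$ and $\xi$ have the same law and the environment is frozen by (A). That is impossible for an ergodic process with a non-degenerate law. Therefore
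\begin{equation}
\delta>\delta_0,\qquad \lambda\,(\delta-1)=\lambda_0\,(\delta_0-1).
\label{cond}
\end{equation}

These conditions are also sufficient. Assume them and put $k=(\delta_0-1)/(\delta-1)=\lambda/\lambda_0$, so that $0<k<1$. On $S>0$, $0<B<1$, consider the flow
\begin{equation}
\dot S=S\left(1-\frac{k}{B}\right),\qquad
\dot B=\frac{(1-B)(\delta-S)}{\delta-1},
\qquad\text{and set}\quad \beta=\lambda_0\,S\,B .
\label{flow}
\end{equation}
The first equation is chosen so that
\begin{equation}
\frac{d}{dt}\,\frac{1}{\lambda S}=\frac1\beta-\frac{1}{\lambda S},
\label{filter}
\end{equation}
which is the equation obeyed by $M$. The second makes the flow Hamiltonian. In the coordinates $x=\ln S$ and $y=-(\delta-1)\ln(1-B)$, define
\[
U(x)=S-\delta\ln S,\qquad
K(y)=-(\delta_0-1)\ln B-(\delta-\delta_0)\ln(1-B).
\]
Using $dB/dy=(1-B)/(\delta-1)$ we find $K'(y)=1-k/B=\dot x$ and $U'(x)=S-\delta=-\dot y$. Let $H$ be $U+K$ minus its minimum value. The associated Gibbs measure is
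\begin{equation}
e^{-H}\,dx\,dy\;\propto\;
S^{\delta-1}e^{-S}\,dS\;\times\;B^{\delta_0-1}(1-B)^{\delta-\delta_0-1}\,dB .
\label{gibbs}
\end{equation}
Under it, $S$ has the law of $G_\delta$ and $B$ is an independent Beta$(\delta_0,\delta-\delta_0)$ variable. By the classical Beta--Gamma identity, $SB$ has the law of $G_{\delta_0}$.

The flow conserves $H$, so it is not ergodic. We borrow from hybrid Monte Carlo~\cite{hmc} the idea of refreshing the momentum $y$ at fixed position $x$, and we do so once per orbit. Because $\delta>\delta_0>1$, both $U$ and $K$ are strictly convex and diverge at the ends of their domains. The only critical point is $(S,B)=(\delta,k)$. Each level set $H=E>0$ is thus a periodic orbit, of period $T(E)$, which meets the segment $\Sigma=\{S=\delta,\ k<B<1\}$ exactly once.

The environment is defined by the following rule. Draw $E$ with PDF $e^{-E}$, start from the point of $\Sigma$ with that energy, and follow eq.~(\ref{flow}) for one period. Then repeat with an independent $E$.

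Let $t$ be the time elapsed since leaving $\Sigma$. Hamilton's equations give
\[
\frac{\partial(x,y)}{\partial(t,E)}=H_y\,\partial_Ey+H_x\,\partial_Ex=1 .
\]
Hence, for any $f\ge0$,
\begin{equation}
\av{\int_0^{T(E)}f(x_t,y_t)\,dt}=\iint f\,e^{-H}\,dx\,dy .
\label{cycle}
\end{equation}
Taking $f=1$ shows that $\av{T}<\infty$. A process made of independent, identically distributed cycles of finite mean length has a stationary ergodic version. Its one-time averages are the mean cycle integrals divided by the mean cycle length~\cite{thorisson}. By eq.~(\ref{cycle}), the one-time law of $(S,B)$ is therefore eq.~(\ref{gibbs}), and $\beta$ has the required Gamma law.

At a change of cycle $B$ jumps but $S$ does not, so eq.~(\ref{filter}) integrates to
\[
\frac{1}{\lambda S_t}=\frac{e^{-(t-u)}}{\lambda S_u}+\int_u^te^{-(t-r)}\xi_r\,dr .
\]
By stationarity the first term on the right tends to zero in probability as $u\to-\infty$. Thus $M_t=1/(\lambda S_t)$, and by (A) the volume has exactly the PDF~(\ref{qgamma}).

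Long memory can be added without changing either law. Fix $0<\kappa<1$ and run each orbit $N$ times before drawing a new one, with $N$ independent of $E$ and $\Pr(N\ge n)=n^{-1-\kappa}$. This multiplies the cycle integrals and the cycle length by the same finite mean $\av N$, so eq.~(\ref{gibbs}) remains the one-time law.

At the critical point $M=1/(\lambda\delta)$, which is less than $\av M=1/[\lambda(\delta-1)]$. So there are $\eta>0$ and a compact interval $I$ of small positive energies on whose orbits $M\le\av M-\eta$. The probability that $[0,t]$ lies inside a single run with $E\in I$ is
\[
\frac{\av{(NT-t)_+\,\mathbf 1_{E\in I}}}{\av N\av T}
\;\ge\;\frac{t\,\Pr(E\in I)\,\Pr\left(N\ge 2t/\min_IT\right)}{\av N\av T}
\;\ge\;\text{const}\times t^{-\kappa}\qquad(t\ge1).
\]
On that event $\int_0^t(M_u-\av M)\,du\le-\eta t$. Since $\av{v_u|\xi}=aM_u$, it follows that
\begin{equation}
\Var\int_0^tv_u\,du\;\ge\;a^2\Var\int_0^tM_u\,du\;\ge\;\text{const}\times t^{2-\kappa}.
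\label{lrd}
\end{equation}
An integrable autocovariance would allow only linear growth. This completes the proof of the main result.

\smallskip
\noindent\textbf{(B)} \textit{Let $\delta_0>1$. There is an ergodic environment in which $\beta$ is exactly Gamma distributed, with shape $\delta_0$ and scale $\lambda_0$, and the stationary volume has exactly the PDF~(\ref{qgamma}), if and only if conditions~(\ref{cond}) hold. No $q$-Gamma law with another value of $\alpha$ occurs. If in addition $\delta>2$, so that the variance is finite, the environment can be chosen to have the long memory~(\ref{lrd}), for any $\kappa\in(0,1)$.}
\smallskip

The gap between the two shapes measures the speed of the environment. Suppose $\delta_0>2$. Stationarity gives $\langle\dot M\rangle=\langle M\dot M\rangle=0$, and since $\xi=M+\dot M$ we get $\Var\xi=\Var M+\langle\dot M^2\rangle$. Dividing by $\av M^2$ and restoring $\gamma$, we find that every environment with these two laws obeys
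\begin{equation}
\frac{1}{\delta_0-2}-\frac{1}{\delta-2}=\sigma^2,\qquad
\sigma^2\equiv\frac{\langle\dot M^2\rangle}{\gamma^2\av M^2}.
\label{speed}
\end{equation}
The relation $\delta=\delta_0$ of ref.~\cite{smdq} is the limit $\sigma\to0$. By (B), each $q$-Gamma law of finite variance is produced exactly at every speed $\sigma>0$.

\medskip

The environment above moves between updates, and its memory is described only by a bound. We turn to a scenario closer to the algorithm of ref.~\cite{smdq}, in which $\beta$ is held constant and redrawn independently. Here the law of the draws is the unknown, and the autocorrelation can be computed exactly.

Suppose that $M$ has law $\mu$, and that an independent value $\xi$ is held for an independent exponential time $T$ of rate $c$. This turns $M$ into $AM+(1-A)\xi$, where $A=e^{-T}$ is Beta$(c,1)$. Multiplying by $G_{c+1}$ and using the Beta--Gamma identity, we see that the step preserves $\mu$ if and only if
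\begin{equation}
G_{c+1}M\ \overset{\text{law}}{=}\ G_cM+G_1\xi .
\label{step}
\end{equation}
With $L_c(s)=\av{(1+sM)^{-c}}$, this reads $L_{c+1}=L_c\av{(1+s\xi)^{-1}}$. In particular, $\mu$ and $c$ determine the law of $G_1\xi$, and hence that of $\xi$. Since $sL_c'=c\,(L_{c+1}-L_c)$, eq.~(\ref{step}) is equivalent to
\begin{equation}
L_c(s)=\exp\left[-c\av{\ln(1+s\xi)}\right].
\label{cr}
\end{equation}
This is the Cifarelli--Regazzini identity for means of Dirichlet processes~\cite{cr,jry}, which ref.~\cite{gms} uses for a trapped particle.

For the law $\mu$ of $1/(\lambda G_\delta)$, eq.~(\ref{cr}) is solved by a theorem of Ismail and Kelker~\cite{ik}, which we quote in the form given by Ferreira and Simon~\cite{fs}. For all $c,\delta>0$, with $\Psi$ Tricomi's confluent hypergeometric function,
\begin{equation}
w_c(z)=\frac{z^{\delta-1}e^{-z}}{\Gamma[c+1]\,\Gamma[c+\delta]\,\left|\Psi(c,1-\delta,ze^{i\pi})\right|^{2}}
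\label{wc}
\end{equation}
is a PDF on $z>0$, and
\[
\av{e^{-sG_c/G_\delta}}=\exp\left[-c\int_0^\infty\ln(1+s/z)\,w_c(z)\,dz\right].
\]
So eq.~(\ref{cr}) holds when $\beta/\lambda$ has PDF $w_c$. As $c\to0$, $w_c$ tends to the Gamma PDF of shape $\delta$.

Steps with different rates all preserve the \textit{same} $\mu$, so the rate may change from one step to the next. Let $\Pi$ be any probability measure on $(0,\infty)$ with finite mean $\bar c$. At each update, independently of the past:
\begin{enumerate}
\item draw a rate $c$ from $c\,\Pi(dc)/\bar c$;
\item draw $\beta/\lambda$ from $w_c$;
\item hold this $\beta$ for an exponential time of rate $c$.
\end{enumerate}
The pair $(c,\beta/\lambda)$ is a Markov jump process. It satisfies detailed balance with respect to $\Pi(dc)\,w_c(z)\,dz$, because the flux between two states is $cc'/\bar c$ times the product of their weights. We take its stationary version, whose mean updating rate is $\bar c$.

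By reversibility, looking back from time $0$ one meets rates $c_n$, values $\xi_n$ and durations $T_n$, $n\ge1$. Given the rates, the values and durations are all independent, with the laws prescribed above. With $A_n=e^{-T_n}$, eq.~(\ref{M}) becomes
\begin{equation}
M_0=\sum_{n\ge1}A_1\cdots A_{n-1}\,(1-A_n)\,\xi_n .
\label{series}
\end{equation}
Let $M'$ be an independent variable of law $\mu$. Applying eq.~(\ref{step}) $n$ times, conditionally on the rates, shows that the $n$th partial sum plus $A_1\cdots A_nM'$ has law $\mu$. The added term tends to zero because $\sum T_n=\infty$. Hence $M_0$ is finite and has law $\mu$, and (A) gives the PDF~(\ref{qgamma}).

Conversely, for a single rate $c$ and any law of the draws, splitting off the first term of eq.~(\ref{series}) shows that one step preserves the law of $M_0$. If that law is $\mu$, the uniqueness noted after eq.~(\ref{step}) forces the draws to follow $w_c$.

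To compute the autocorrelation let $\delta>2$. The first two moments of eq.~(\ref{step}) give
\begin{equation}
\av{\xi\,|\,c}=\av M,\qquad \Var(\xi\,|\,c)=(1+c)\Var M .
\label{moments}
\end{equation}
Given the current rate, the current value of $\xi$ is independent of all later updates, and its mean does not depend on that rate. Only histories with no update between $0$ and $t$ therefore contribute to the covariance:
\[
\Cov(\xi_0,\xi_t)=\Var M\int(1+c)\,e^{-c|t|}\,\Pi(dc).
\]
By eq.~(\ref{M}), the covariance of $M$ is the convolution of this function with $\frac12e^{-|t|}$. For $t\ge0$,
\[
\frac{1+c}{2}\int_{-\infty}^{\infty}e^{-|t-u|-c|u|}\,du=e^{-t}+\int_0^te^{-(t-u)}e^{-cu}\,du .
\]
Given the environment, $v_0$ has variance $aM_0^2$ and the drift in eq.~(\ref{sde}) is linear, so
\[
\Cov(v_0,v_t)=a\,e^{-t}\av{M^2}+a^2\Cov(M_0,M_t).
\]
Inserting $\av{M^2}=(\delta-1)\Var M$ and normalising, we obtain the following.

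\smallskip
\noindent\textbf{(C)} \textit{For all $a,\delta,\lambda>0$ and every $\Pi$ with finite mean, rules 1--3 make eq.~(\ref{qgamma}) the exact stationary PDF of eq.~(\ref{sde}). For a single rate $c$, no law of the draws other than eq.~(\ref{wc}) does so. If $\delta>2$, the autocorrelation of the volume is}
\begin{equation}
C(t)=e^{-t}+\omega\int_0^te^{-(t-u)}h(u)\,du,\qquad
h(u)=\int e^{-cu}\,\Pi(dc),\qquad
\omega=\frac{a}{a+\delta-1}=\frac{(\alpha+1)(q-1)}{2-q}.
\label{acf}
\end{equation}

For instance, if $\Pi$ is a Gamma law of shape $\kappa$ and scale $b$, then $h(t)=(1+bt)^{-\kappa}$ and $C(t)\sim\omega\,(bt)^{-\kappa}$. The exponent $\kappa>0$ and the mean updating rate $\bar c=\kappa b$ can be chosen freely, and neither affects the PDF.

\medskip

It is natural to ask which other superstatistics survive fast redrawing. Call a law $\mu$ on $(0,\infty)$ \textit{realisable at rate $c$} if independent redraws of $\xi\ge0$ at Poisson rate $c$ can give $M$ the law $\mu$. The value $\xi=0$, during which the volume simply decays, is allowed. By the argument around eq.~(\ref{series}), $\mu$ is realisable exactly when eq.~(\ref{cr}) has a solution.

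A \textit{generalised Gamma convolution} (GGC) is a law with Laplace transform
\[
\exp\left[-\ell s-\int_0^\infty\ln(1+s/z)\,\rho(dz)\right],
\]
where $\ell\ge0$ and $\rho$ is a positive measure. We use four facts from Bondesson's theory~\cite{bondesson}, collected in Sec.~2 of ref.~\cite{bb}.
\begin{enumerate}
\item[(i)] A probability law that is a weak limit of GGCs is a GGC.
\item[(ii)] A function $f$ with $f(0+)=1$ is the Laplace transform of a GGC if and only if it is hyperbolically completely monotone (HCM). This means that, for each $u>0$, $f(ur)f(u/r)$ is completely monotone in $r+1/r$.
\item[(iii)] If a GGC density multiplied by $t^{-p}$, $p\ge0$, can be normalised, the result is a GGC density.
\item[(iv)] A product of independent GGC variables is a GGC variable.
\end{enumerate}

The function $L_c$ is the Laplace transform of $G_cM$, so eq.~(\ref{cr}) implies that $G_cM$ is a GGC. Conversely, if it is one, then
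\[
\ell s+\int\frac{s}{s+z}\,\rho(dz)=-\frac{sL_c'}{L_c}=c\left(1-\frac{L_{c+1}}{L_c}\right)\le c .
\]
Hence $\ell=0$ and $\rho$ has mass at most $c$. Giving $1/\xi$ the law $\rho/c$, with the missing mass placed at $\xi=0$, solves eq.~(\ref{cr}). Thus $\mu$ is realisable at rate $c$ if and only if $G_cM$ is a GGC.

Suppose this holds and let $0<c'<c$. Define
\[
F_c(z)=\av{(z+M)^{-c}}=\frac{1}{\Gamma[c]}\int_0^\infty e^{-zt}\,t^{c-1}\av{e^{-tM}}dt .
\]
By eq.~(\ref{cr}), $F_c(z)=\exp[-c\av{\ln(z+\xi)}]$. For $\epsilon>0$, the ratio $F_c(z+\epsilon)/F_c(\epsilon)$ is therefore the Laplace transform of a GGC, whose density is proportional to $t^{c-1}e^{-\epsilon t}\av{e^{-tM}}$. By (iii) this density remains a GGC density when $c$ is replaced by $c'$, so $F_{c'}(z+\epsilon)$ is HCM by (ii).

The HCM property is preserved by pointwise limits and, directly from its definition, by the map $f(s)\mapsto s^{-c'}f(1/s)$. Hence $L_{c'}(s)=s^{-c'}F_{c'}(1/s)$ is HCM, and $\mu$ is realisable at rate $c'$.

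By (i), the set of realisable rates is closed in $(0,\infty)$. If it is unbounded, then $\mu$, being the limiting law of $G_cM/c$, is a GGC. If $\mu$ is a GGC, every rate is realisable by (iv). We conclude as follows.

\smallskip
\noindent\textbf{(D)} \textit{Every law $\mu$ on $(0,\infty)$ has a critical rate $c^*\in[0,\infty]$ such that it is realisable at rate $c>0$ if and only if $c\le c^*$. Moreover, $c^*=\infty$ if and only if $\mu$ is a GGC.}
\smallskip

The inverse Gamma, Gamma and log-normal laws are GGCs~\cite{bondesson}, so the three standard classes of superstatistics~\cite{bcs} are realisable at every rate. A non-degenerate bounded law is not infinitely divisible, so it has $c^*<\infty$.

The analytical content of (D) comes from Bondesson's theory and its known link with Dirichlet means~\cite{jry}; what we add is the dynamical statement. The passage from $c$ to $c'<c$ has a counterpart in the corners of high-temperature random matrices~\cite{bcg}. At fixed $c$, Mergny~\cite{mergny} recently proved that the laws of Dirichlet means are closed under independent sums and products.

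\medskip

Table~\ref{tab} evaluates eqs.~(\ref{cond}), (\ref{speed}) and (\ref{acf}) for the NASDAQ parameters reported in ref.~\cite{smdq}. No simulation or new fit is involved. With the illustrative choice $\delta_0=3$, both fitted PDFs are reproduced exactly although $\sigma$ is of order one.

\begin{table}[h]
\caption{NASDAQ parameters $q,\alpha,\lambda,\delta$ from ref.~\cite{smdq}; the scale $\lambda_0$ and speed $\sigma$ of scenario (B) for $\delta_0=3$; and the memory weight $\omega$ of scenario (C).}
\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c||c|c||c|}
\hline
 & $q$ & $\alpha$ & $\lambda$ & $\delta$ & $\lambda_0$ & $\sigma$ & $\omega$\\
\hline\hline
1 min & 1.19 & 0.93 & 0.826 & 3.33 & 0.96 & 0.50 & 0.45\\ \hline
2 min & 1.16 & 1.36 & 0.8 & 3.89 & 1.16 & 0.69 & 0.45\\ \hline
\end{tabular}
\end{center}
\end{table}

Result (A) does not conflict with the numerical agreement found in ref.~\cite{smdq}. If $\beta$ is redrawn with period $\tau$ and uniform phase, the autocorrelation of $\xi$ is $(1-|t|/\tau)_+$, and eq.~(\ref{M}) gives
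\[
\frac{\Var M}{\Var\xi}=1-\frac{1-e^{-\tau}}{\tau}.
\]
For the value $\tau=100$ used there, the deviation from superstatistics in this ratio is one per cent.

\medskip

In conclusion, the Feller description of traded volume does not need a slow parameter. A Gamma distributed $\beta$ can yield the $q$-Gamma law exactly at any speed, once the relation $\delta_0=1/(q-1)-\alpha-1$ is replaced by the sharp conditions~(\ref{cond}). Independent redraws from eq.~(\ref{wc}) yield it at any updating rate, with the autocorrelation~(\ref{acf}). A good $q$-Gamma fit is therefore no evidence that time scales are separated, and it gives only an upper bound on the shape of a Gamma distributed $\beta$. These results assume that $\beta$ is independent of the noise, and they do not cover feedback from the volume to $\beta$. Whether either scenario describes a real market is an empirical question. Equation~(\ref{acf}) offers a test of the second, because its weight $\omega$ is fixed by the PDF alone.

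\end{document}
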